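\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\nt}{\tilde{\mathfrak{n}}}
\newcommand{\pt}{\tilde{\mathfrak{p}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hh}{\widehat{\mathcal{H}}}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
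\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Shapovalov matrices and Harish-Chandra categories]
{Shapovalov matrices and \\ affine Harish-Chandra categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Yakimov's extension of the Kac--Kazhdan
theorem to induced affine Harish-Chandra modules at noncritical levels.
Given two unlinked infinitesimal characters and a degree, we construct an
element of the enveloping algebra which kills that degree of the induced
module and fixes the would-be singular vectors. The construction is a
division with remainder by the Shapovalov matrix, regarded as a polynomial
in the level. It is checked on finite dimensional $\g$-modules, and the
result holds for every $\g$-module with an infinitesimal character.
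The block decomposition of the affine Harish-Chandra categories and the
vanishing of all extension groups between blocks follow by one argument
for all noncritical levels.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex semisimple Lie algebra $\g$, with affinization $\gt$, and a
number $\ka\neq0$. We study $\gt$-modules of the noncritical central charge
$\ka-h^\vee$.

A $\g$-module $M$ gives rise to an induced $\gt$-module $\Ind(M)_\ka$,
which has a unique irreducible quotient $\Irr(M)_\ka$ if $M$ is irreducible.
For highest weight modules $M$, the subquotients of $\Ind(M)_\ka$ are
governed by the condition $(*)$ of Kac and Kazhdan \cite{KK}, recalled in
Section \ref{sKK}. Yakimov \cite[Theorem 3.5, Proposition 3.7(i)]{Y}
proved the following for Harish-Chandra modules. We prove it in general.

\emph{Let $M_1$ and $M_2$ be irreducible $\g$-modules with infinitesimal
characters $\chi_{\la_1}$ and $\chi_{\la_2}$. If $\Irr(M_2)_\ka$ is a
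subquotient of $\Ind(M_1)_\ka$, then $[w\la_1,\la_2]$ satisfies $(*)$
for some element $w$ of the Weyl group $W$.}

Let $\sim$ be the equivalence relation on $\h^*$ generated by $(*)$ and
the action of $W$. In Section \ref{sblocks} we deduce the second main
result of \cite{Y}, which concerns the affine Harish-Chandra category
$\Hh_\ka$ of Lian and Zuckerman and its infinitely generated version
$\Hh_{\ka,\mathrm{inf}}$.

\emph{The categories $\Hh_\ka$ and $\Hh_{\ka,\mathrm{inf}}$ decompose into
blocks indexed by $\h^*/\!\sim$. All $\Ext$ groups between different blocks
vanish in the category of graded $(\gt,\fk)$-modules of central charge
$\ka-h^\vee$.}

In \cite{Y} the higher $\Ext$ groups are treated for
$\ka\notin\mathbb{Q}_{\geq0}$; here there is no such restriction. We also
obtain the decomposition for all positive energy modules whose graded
components are annihilated by ideals of finite codimension in the center
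of $U(\g)$. Such an extension was asked for in the introduction of \cite{Y}.
The results of \cite{Y} on fusion tensor products are not considered here.

The proof in \cite{Y}, following an idea of Lian and Zuckerman, passes to
highest weight modules by an affine Jacquet functor. It rests on the
theorem that the Casselman--Wallach Jacquet functor is exact and faithful
(see \cite{W}), and on duality functors for the affine categories.
Campbell and Dhillon \cite[Section 8]{CD} proved a linkage principle for
positive energy representations at noncritical integral levels. They use
categorical actions of loop groups and the Beilinson--Bernstein computation
of global twisted differential operators. Both works use \cite{KK}.

Our proof of the first theorem uses \cite{KK} only for modules induced
from finite dimensional $\g$-modules, and otherwise only the textbook facts
listed in Section \ref{sfin}. No functor to highest weight modules is
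needed, and neither real groups nor primitive ideals appear. The reason is
that an element of $U(\gt)$ acts on each degree of $\Ind(M)_\ka$ by a
matrix over $U(\g)$ which does not depend on $M$. The vanishing of such a
matrix can be tested on finite dimensional $M$. To produce enough vanishing
matrices we let the level vary. The Shapovalov matrix is then invertible
at infinite level, so one can divide by it with remainder, and \cite{KK}
tells us when the remainder is zero.

Several ingredients have precedents. Correcting an element degree by degree
with the inverse Shapovalov matrix is the method of Kac's construction of
Laplace operators \cite{K}. Studying the Shapovalov form along a one
parameter deformation goes back to Jantzen \cite{J}. Testing identities on
finite dimensional modules is a classical device, used for instance in
\cite{BG}. The d\'evissage in Section \ref{sblocks} is of the kind found in
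\cite{DGK,RW,Y}, and filtrations by submodules of coinduced modules are used
for a similar purpose by Dhillon \cite[Section 7]{Dh}.

\section{Preliminaries on semisimple and affine Lie algebras}

\subsection{Semisimple Lie algebras}\label{sfin}
Let $\h$ be a Cartan subalgebra of $\g$, with roots $\Delta\supset\Delta_+$
and half-sum of positive roots $\rho$. Normalize the invariant form
$(.,.)$ so that long roots have square length $2$. Put $U=U(\g)$ and let
$Z$ be its center. Write $\chi_\la$ for the infinitesimal character of the
Verma module of highest weight $\la-\rho$. For $\nu$ in the set $P_{++}$
of regular dominant integral weights, let $F_\nu$ be the irreducible module
of highest weight $\nu-\rho$. We use three standard facts, see
\cite{Di,J}.

\begin{enumerate}
\item[(F1)] The map $z\mapsto(\la\mapsto\chi_\la(z))$ is an isomorphism
$Z\to\C[\h^*]^W$.
\item[(F2)] An element of $U$ which annihilates all $F_\nu$ is zero.
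\item[(F3)] If $E$ is a finite dimensional $\g$-module, then
$E\otimes F_\nu$ is a direct sum of at most $\dim E$ modules
$F_{\nu+\ga}$, where the $\ga$ are weights of $E$.
\end{enumerate}

\subsection{Induced and coinduced modules}
Let $\gt=\g[t,t^{-1}]\oplus\C K$ and $\U=U(\gt)$. It is convenient to use
the central generator $k=K+h^\vee$, in terms of which
\begin{equation}\label{bracket}
[xt^a,yt^b]=[x,y]t^{a+b}
+a\,\delta_{a,-b}\bigl(k\,(x,y)-\tfrac12\tr(\ad x\,\ad y)\bigr).
\end{equation}
If $\g$ is not simple we take \eqref{bracket} as the definition of $\U$;
this amounts to reading $h^\vee$ separately for each simple factor.
A module has \emph{level} $\ka$ if $k$ acts on it by $\ka$.
We grade $\U$ by $\deg xt^a=-a$, $\deg k=0$, and denote graded components
by superscripts. Put
\[
\nt_\pm=t^{\pm1}\g[t^{\pm1}],\qquad
\pt_\pm=\g[t^{\pm1}]\oplus\C k,\qquad E_n=U(\nt_-)^n.
\]
By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
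$\U=U(\nt_-)\otimes U[k]\otimes U(\nt_+)$.

Regard a $U[k]$-module $M$ as a $\pt_\pm$-module in degree $0$, with
$\nt_\pm$ acting by zero. Define the graded $\U$-modules
\[
\Ind(M)=\U\otimes_{U(\pt_+)}M,\qquad
\Coind(M)=\bigoplus_{n\geq0}\Hom_{\pt_-}(\U,M)^n .
\]
As $\g$-modules, their components of degree $n$ are $E_n\otimes M$ and
$\Hom_\C(U(\nt_+)^{-n},M)$. In particular both functors are exact.
If $M$ is a $\g$-module and $k$ is made to act by $\ka$, we write
$\Ind(M)_\ka$ and $\Coind(M)_\ka$.

A vector $y$ of a $\U$-module is \emph{singular of type $\mu\in\h^*$} if
$\nt_+y=0$ and $zy=\chi_\mu(z)y$ for all $z\in Z$.

\subsection{The Kac--Kazhdan condition}\label{sKK}

\begin{definition}
A \emph{step} of level $c\in\C$ is a passage from $\la\in\h^*$ to
$\la-j\beta$, where $\beta\in\Delta$, $m\in\Z_{\geq0}$, $\beta\in\Delta_+$
if $m=0$, and
\[
j=(\la,\beta^\vee)+2cm/|\beta|^2\in\Z_{>0}.
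\]
Its \emph{depth} is $jm$. A \emph{chain} is a finite, possibly empty,
succession of steps of one level, and its depth is the sum of their depths.
The pair $[\la,\mu]$ satisfies the condition $(*)$ if there is a chain of
level $\ka$ from $\la$ to $\mu$.
\end{definition}

This is the condition of \cite{KK} for the positive real roots
$\beta+m\delta$, written for the finite parts of $\rho$-shifted weights.
Imaginary roots do not contribute when the level is nonzero.
(The transcription in \cite[Definition 2.7]{Y} differs in a sign and in
the indexing; we follow \cite{KK}.) Since $\Ind(F_\nu)_c$ is a quotient of
an affine Verma module, \cite[Theorem 2]{KK} has the following special case.

\begin{theorem}[Kac--Kazhdan]\label{KK}
Let $c\neq0$ and $\nu,\nu'\in P_{++}$. If $\Irr(F_{\nu'})_c$, with its
lowest component in degree $d$, is a subquotient of $\Ind(F_\nu)_c$, then
there is a chain of level $c$ and depth $d$ from $\nu$ to $\nu'$.
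\end{theorem}

Let $\Ga_n\subset\h^*\times\h^*\times\C$ be the set of triples $(\la,\mu,c)$
for which some chain of level $c$ and depth $n$, with $m>0$ in every step,
leads from $\la$ to a point of $W\mu$. Thus $\Ga_0$ is defined by
$\mu\in W\la$.

\begin{lemma}\label{Gamma}
{\rm(i)} The set $\Ga_n$ is Zariski closed and stable under $W\times W$.

{\rm(ii)} If $(\la,\nu,c)\in\Ga_d$ and $(\nu,\mu,c)\in\Ga_e$, then
$(\la,\mu,c)\in\Ga_{d+e}$.

{\rm(iii)} If there is any chain of level $c$ and depth $n$ from $\la$ to
$\mu$, then $(\la,\mu,c)\in\Ga_n$. If $(\la,\mu,\ka)\in\Ga_n$, then
$[w\la,\mu]$ satisfies $(*)$ for some $w\in W$.
\end{lemma}

\begin{proof}
There are finitely many sequences $(\beta_i,m_i,j_i)$ with $m_i,j_i>0$ and
$\sum j_im_i=n$. Each of them, together with an element of $W$, imposes
affine linear conditions on $(\la,\mu,c)$. So $\Ga_n$ is closed. The other
assertions hold because $W$ permutes the steps with $m>0$, while a step
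with $m=0$ is a reflection.
\end{proof}

\section{Annihilators and the structure of induced modules}\label{sind}

\subsection{Main result}

\begin{theorem}\label{link}
Let $\ka\neq0$ and let $M$ be a $\g$-module with infinitesimal character
$\chi_\la$.

{\rm(i)} If a graded subquotient of $\Ind(M)_\ka$ or of $\Coind(M)_\ka$
has a nonzero singular vector of type $\mu$ and degree $n$, then
$(\la,\mu,\ka)\in\Ga_n$.

{\rm(ii)} Every irreducible subquotient of $\Ind(M)_\ka$ is isomorphic to
$\Irr(M_2)_\ka$, where $M_2$ is an irreducible subquotient of some
$E_n\otimes M$. If $\chi_\mu$ is the infinitesimal character of $M_2$,
then $[w\la,\mu]$ satisfies $(*)$ for some $w\in W$.
\end{theorem}

If $M$ is a Harish-Chandra module then so is $M_2$, and part (ii) is the
theorem of \cite{Y}. The proof is given in Section \ref{sproof}.

\subsection{Division by the Shapovalov matrix}
Fix $n\geq0$ and an orthonormal basis $\{x_a\}$ of $\g$. Let
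$f_1,\dots,f_r$ be a basis of $E_n$ consisting of PBW monomials in the
elements $x_at^{-b}$, $b>0$. Let $e_i\in U(\nt_+)^{-n}$ be obtained from
$f_i$ by replacing $t^{-1}$ with $t$. Denote by $\pi\colon\U\to U[k]$ the
projection along $\nt_-\U+\U\nt_+$. The \emph{Shapovalov matrix} is the
$r\times r$ matrix over $U[k]$ with entries
\[
S_{ij}=\pi(e_if_j).
\]
For $u\in\U^0$ define matrices $R(u)$ and $R'(u)$ over $U[k]$ by
\[
uf_j\equiv\sum_if_iR(u)_{ij}\bmod\U\nt_+,\qquad
e_iu\equiv\sum_jR'(u)_{ij}e_j\bmod\nt_-\U.
\]
Computing $\pi(e_iuf_j)$ in two ways gives
\begin{equation}\label{RS}
R'(u)S=SR(u).
\end{equation}
The bases $\{f_i\}$ and $\{e_i\}$ identify $\Ind(M)^n$ and $\Coind(M)^n$
with $M^{\oplus r}$, and $u$ acts on these spaces by $R(u)$ and $R'(u)$
respectively. For $y\in\Ind(M)^n$ we have $Sy=(e_1y,\dots,e_ry)$. Hence,
for any matrix $X$ over $U[k]$,
\begin{equation}\label{Xhat}
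\widehat X:=\sum_{i,j}f_iX_{ij}e_j\in\U^0
\quad\text{acts on $\Ind(M)^n$ by $XS$.}
\end{equation}
If $n>0$, then $\widehat X$ annihilates all singular vectors.

\begin{lemma}\label{inverse}
The matrix $S$ has degree at most $n$ in $k$ and is invertible over
$U((k^{-1}))$.
\end{lemma}

\begin{proof}
Filter $\U$ by giving weight $1$ to $xt^a$ and weight $2$ to $k$.
The projection $\pi$ preserves this filtration. In the associated graded
algebra \eqref{bracket} becomes the Heisenberg relation
$[xt^a,yt^b]=a\delta_{a,-b}k(x,y)$, and there
$\pi(e_if_j)=\delta_{ij}c_ik^{\ell_i}$, where $c_i>0$ and $\ell_i\leq n$ is
the number of factors of $f_i$. Therefore
\[
\deg_k\bigl(S_{ij}-\delta_{ij}c_ik^{\ell_i}\bigr)<(\ell_i+\ell_j)/2,
\]
which gives the degree bound. If $D=\operatorname{diag}(k^{-\ell_i/2})$,
then $DSD$ is a matrix over $U[k^{-1/2}]$ with constant term
$\operatorname{diag}(c_i)$. So $S$ is invertible over $U((k^{-1/2}))$, and
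its inverse, like $S$, is invariant under $k^{1/2}\mapsto-k^{1/2}$.
\end{proof}

For $v\in\U^0$ let $X(v)$ be the part of $R(v)S^{-1}$ which is polynomial
in $k$. It is a matrix over $U[k]$ depending linearly on $v$. The next lemma
gives a condition under which this division leaves no remainder. The
exponent in it does not depend on the module $F$.

\begin{lemma}\label{division}
Let $n>0$, $N=nr$, $v\in\U^0$, and let $F$ be an irreducible finite
dimensional $\g$-module. Suppose that $vL^n=0$ for every $c\in\C$ and every
graded irreducible subquotient $L$ of $\Ind(F)_c$ with $L^0=0$. Then
$v^N-\widehat{X(v^N)}$ annihilates $\Ind(F[k])^n$.
\end{lemma}

\begin{proof}
Consider $I=\Ind(F[k])$ as a submodule of $J=\Ind(F((k^{-1})))$, and put
\[
Y=S^{-1}\bigl(F[k]^{\oplus r}\bigr)=\{y\in J^n\mid\U^{-n}y\subset I^0\}.
\]
The two descriptions agree because $\U^{-n}y=\sum_iU[k]e_iy$ by the PBW
theorem. The second shows that $Y$ contains $I^n$ and is stable under
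$\U^0$, and that the graded module $Q=(I+\U Y)/I$ has
\[
Q^0=0,\qquad Q^n=Y/I^n.
\]

First, $Q^n$ has length at most $N$ as a $\g$-module. Indeed, taking the
coefficients of $k^{-1},\dots,k^{-n}$ defines a $\g$-homomorphism
$Q^n\to(E_n\otimes F)^{\oplus n}$. An element of its kernel is represented
by some $y\in Y$ which is $O(k^{-n-1})$. By Lemma \ref{inverse} the
polynomial $Sy$ is then $O(k^{-1})$, so $Sy=0$ and $y=0$. The map is
therefore injective, and (F3) gives the bound.

Second, $v$ annihilates each composition factor $A/B$ of the $\U^0$-module
$Q^n$. Let $L$ be the quotient of $\U A/\U B$ by its largest graded
submodule vanishing in degree $n$. It is a graded irreducible subquotient
of $Q$, with $L^n=A/B$ and $L^0=0$. Let $p\in\C[k]$ be the determinant of
$S$ on $F[k]^{\oplus r}$. Then $p\neq0$ and $pY\subset I$, so $Q$ embeds in
$p^{-1}I/I\cong I/pI$. The last module has a finite filtration with
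subquotients $\Ind(F)_c$, where $p(c)=0$. So $L$ is a subquotient of one of
these, and $vL^n=0$.

It follows that $v^NY\subset I^n$. In other words $R(v^N)S^{-1}$ maps
$F[k]^{\oplus r}$ into itself. Its coefficients at negative powers of $k$
must then annihilate $F^{\oplus r}$, so it acts on $F[k]^{\oplus r}$ as
$X(v^N)$. Thus $R(v^N)y=X(v^N)Sy$ for $y\in I^n$, and \eqref{Xhat} completes
the proof.
\end{proof}

\subsection{Polynomial families of annihilators}
We regard elements of $\U^0\otimes\C[\h^*]$ as polynomial maps
$\h^*\to\U^0$.

\begin{proposition}\label{family}
Let $\ka\neq0$ and $(\la,\mu,\ka)\notin\Ga_n$. There is a polynomial map
$u\colon\h^*\to\U^0$ such that

{\rm(a)} $u(\nu)$ annihilates $\Ind(F_\nu[k])^n$ for all $\nu\in P_{++}$;

{\rm(b)} $u(\la)$ fixes every singular vector of type $\mu$ in every module
of level $\ka$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$, then $\mu\notin W\la$. By (F1) there is
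$z\in Z$ with $\chi_\la(z)=0$ and $\chi_\mu(z)=1$, and we take
$u(\nu)=z-\chi_\nu(z)$.

Let $n>0$. To each of the finitely many pairs $(d,\ga)$, where
$1\leq d\leq n$ and $\ga$ is a weight of $E_d$, we attach a polynomial map
$v_{d,\ga}$ satisfying (b).
\begin{itemize}
\item Suppose $(\la,\la+\ga,\ka)\notin\Ga_d$. Since $\Ga_d$ is closed, there
is a polynomial $q(\nu,c)$ which equals $1$ at $(\la,\ka)$ and vanishes
whenever $(\nu,\nu+\ga,c)\in\Ga_d$. Put $v_{d,\ga}(\nu)=q(\nu,k)$.
\item Suppose $(\la,\la+\ga,\ka)\in\Ga_d$. Then
$(\la+\ga,\mu,\ka)\notin\Ga_{n-d}$ by Lemma \ref{Gamma}(ii). Let $u'$ be the
map given for this triple by the induction hypothesis, and put
$v_{d,\ga}(\nu)=u'(\nu+\ga)$.
\end{itemize}
The product, taken in any fixed order,
\[
v(\nu)=\frac{k}{\ka}\prod_{d,\ga}v_{d,\ga}(\nu)
\]
again satisfies (b).

We claim that for $\nu\in P_{++}$ the element $v(\nu)$ satisfies the
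hypothesis of Lemma \ref{division} with $F=F_\nu$. Let $L$ be as in that
lemma, with $L^n\neq0$. All factors of $v(\nu)$ preserve $L^n$, so it is
enough that one of them annihilates it. If $c=0$, the factor $k$ does.
Let $c\neq0$, and let $d$ be the lowest degree of $L$, so $1\leq d\leq n$.
By (F3), $L\cong\Irr(F_{\nu+\ga})_c$ for a weight $\ga$ of $E_d$.
Theorem \ref{KK} and Lemma \ref{Gamma}(iii) give $(\nu,\nu+\ga,c)\in\Ga_d$.
So in the first case above $v_{d,\ga}(\nu)$ acts on $L$ by $q(\nu,c)=0$.
In the second case it annihilates $L^n$, because $L^n$ is a quotient of
$\Ind(F_{\nu+\ga}[k])^{n-d}$. This proves the claim.

Now put
\[
u(\nu)=v(\nu)^N-\widehat{X\bigl(v(\nu)^N\bigr)},\qquad N=nr.
\]
This is polynomial in $\nu$, since $X$ is linear. It satisfies (a) by
Lemma \ref{division}, and (b) because the second term annihilates singular
vectors.
\end{proof}

\subsection{Passage to arbitrary $\g$-modules}\label{sproof}

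\begin{proof}[Proof of Theorem \ref{link}]
(i) Suppose $(\la,\mu,\ka)\notin\Ga_n$. Proposition \ref{family} applies to
every point of $W\la$. Combining the resulting maps by interpolation on this
finite set, we get a polynomial map $u$ which satisfies (a), and satisfies
(b) at all points of $W\la$. Fix an order on $W$ and put
\[
\bar u(\nu)=\frac1{|W|}\sum_{w\in W}\;\prod_{w'\in W}u(w'w\nu).
\]
Each product contains the factor $u(\nu)$, so $\bar u$ satisfies (a). It
clearly satisfies (b) and is $W$-invariant. By (F1),
\[
\bar u(\nu)=\sum_i\chi_\nu(z_i)u_i
\]
for finitely many $z_i\in Z$ and $u_i\in\U^0$. Consider the matrices
\[
T=\sum_iz_iR(u_i),\qquad T'=\sum_iz_iR'(u_i)
\]
over $U[k]$. By (a), $T$ annihilates $F_\nu[k]^{\oplus r}$ for all
$\nu\in P_{++}$. Hence $T=0$ by (F2). Then $T'S=ST=0$ by \eqref{RS}, and so
$T'=0$ by Lemma \ref{inverse}.

Since $M$ has infinitesimal character $\chi_\la$, the element $\bar u(\la)$
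acts on $\Ind(M)_\ka^n$ and $\Coind(M)_\ka^n$ by $T$ and $T'$, that is, by
zero. A singular vector of type $\mu$ and degree $n$ in a graded subquotient
is therefore both annihilated and fixed by $\bar u(\la)$, so it is zero.

(ii) The Sugawara operator $L_0$ acts on $\Ind(M)_\ka^n$ by $n$ plus a
constant, so all subquotients of $\Ind(M)_\ka$ are graded. If $L$ is an
irreducible one, its lowest component $M_2=L^n$ is an irreducible
$\g$-module annihilated by $\nt_+$, and $L\cong\Irr(M_2)_\ka$. Now apply (i)
and Lemma \ref{Gamma}(iii).
\end{proof}

\section{Blocks of the affine Harish-Chandra categories}\label{sblocks}

\subsection{Main result}
We keep the assumption $\ka\neq0$. Call a $\g$-module \emph{$Z$-finite} if
it is annihilated by an ideal of finite codimension in $Z$. Its
\emph{characters} are the eigenvalues of $Z$ on it. Let $\cS_\ka$ be the
category of $\C$-graded $\gt$-modules of level $\ka$ whose components are
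$Z$-finite and whose degrees lie in a finite union of sets
$\xi+\Z_{\geq0}$. Morphisms preserve the degree. By Kostant's theorem
\cite{Ko}, the tensor product of a $Z$-finite module and a finite
dimensional one is $Z$-finite. So $\Ind(M)_\ka$ and $\Coind(M)_\ka$ belong
to $\cS_\ka$ for $Z$-finite $M$. From now on $M$ may be placed in any degree.

Let $\fk$ be the complexified maximal compact subalgebra of a real form of
$\g$. A Harish-Chandra module is an admissible $(\g,\fk)$-module of finite
length; it is $Z$-finite. The category $\Hh_{\ka,\mathrm{inf}}$ is the full
subcategory of $\cS_\ka$ of modules which are graded by the generalized
eigenvalues of $L_0$ and whose components are Harish-Chandra modules. Its
finitely generated objects form $\Hh_\ka$. Let $\cC$ be the category of all
$\C$-graded $\gt$-modules of level $\ka$ which are locally finite and
semisimple over $\fk$.

For $V\in\cS_\ka$ let $\Sp(V)\subset\h^*/\!\sim$ be the set of classes of
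those $\mu$ for which some graded subquotient of $V$ has a nonzero
homogeneous singular vector of type $\mu$.

\begin{theorem}\label{blocks}
{\rm(i)} Every $V\in\cS_\ka$ has a canonical decomposition
\[
V=\bigoplus_{\hchi\in\h^*/\sim}V_{\hchi},\qquad
\Sp(V_{\hchi})\subset\{\hchi\}.
\]

{\rm(ii)} If $V_1,V_2\in\cS_\ka\cap\cC$ and
$\Sp(V_1)\cap\Sp(V_2)=\emptyset$, then $\Ext^q_{\cC}(V_1,V_2)=0$ for all
$q\geq0$.

{\rm(iii)} A module $V\in\Hh_{\ka,\mathrm{inf}}$ satisfies
$\Sp(V)\subset\{\hchi\}$ if and only if it has an exhaustive increasing
filtration by quotients of modules $\Ind(M_i)_\ka$, where the $M_i$ are
irreducible Harish-Chandra modules with infinitesimal characters in $\hchi$.
For $V\in\Hh_\ka$ the filtration can be taken finite.
\end{theorem}

Part (iii) identifies our blocks with those of \cite{Y}. Both $\Hh_\ka$ and
$\Hh_{\ka,\mathrm{inf}}$ are closed under direct summands, so the theorem
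contains \cite[Theorems 4.4, 4.7 and Propositions 4.5, 4.11]{Y}.

A graded module is the direct sum of the submodules supported on the cosets
of $\Z$ in $\C$, and there are no maps between different cosets. In the
proofs we may therefore assume that all modules are $\Z$-graded.

\subsection{Two filtrations}
If $V\neq0$ then $\Sp(V)\neq\emptyset$, since $Z$ has an eigenvector in the
lowest component of $V$. For a graded submodule $V'$ we have
$\Sp(V)=\Sp(V')\cup\Sp(V/V')$, and $\Sp$ takes sums of submodules to unions.
A $Z$-finite module $M$ has a finite filtration by modules with
infinitesimal characters. So Theorem \ref{link}(i) gives
\begin{equation}\label{Sp}
\Sp(\Ind(M)_\ka)=\Sp(\Coind(M)_\ka)
=\{\text{classes of the characters of $M$}\}.
\end{equation}

For $V\in\cS_\ka$ let $V_{\leq m}$ be the submodule generated by the
components of degree at most $m$. Let $V_{\geq m}$ be the largest graded
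submodule which vanishes in degrees less than $m$. For $m\ll0$ we have
$V_{\leq m}=0$ and $V_{\geq m}=V$.

\begin{lemma}\label{filt}
There are $Z$-finite modules $M$ and $M'$, subquotients of $V^m$ placed in
degree $m$, with the following properties.

{\rm(i)} $V_{\leq m}/V_{\leq m-1}$ is a quotient of $\Ind(M)_\ka$, and
$\Sp(\Ind(M)_\ka)\subset\Sp(V)$.

{\rm(ii)} $V_{\geq m}/V_{\geq m+1}$ embeds in $\Coind(M')_\ka$, and every
class in $\Sp(\Coind(M')_\ka)$ contains the type of a nonzero homogeneous
singular vector of $V$ itself.
\end{lemma}

\begin{proof}
Take $M=(V_{\leq m}/V_{\leq m-1})^m$ and $M'=(V_{\geq m})^m$. Both are
annihilated by $\nt_+$, and $M$ generates $V_{\leq m}/V_{\leq m-1}$. The
projection $V_{\geq m}\to M'$ is a $\pt_-$-homomorphism, and the
corresponding map $V_{\geq m}\to\Coind(M')_\ka$ has kernel $V_{\geq m+1}$.
The assertions about $\Sp$ follow from \eqref{Sp}.
\end{proof}

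\begin{proof}[Proof of Theorem \ref{blocks}{\rm(i), (iii)}]
(i) Let $V_{\hchi}$ be the sum of all graded submodules of $V$ with $\Sp$
contained in $\{\hchi\}$, and put $V'=V/V_{\hchi}$. Then $V'$ has no nonzero
homogeneous singular vector with type in $\hchi$. Indeed, by \eqref{Sp} the
preimage of the submodule generated by such a vector would enlarge
$V_{\hchi}$. By Lemma \ref{filt}(ii), $\hchi\notin\Sp(V'/V'_{\geq m})$ for
all $m$. Since $V'_{\geq m}$ vanishes in any given degree for large $m$, we
get $\hchi\notin\Sp(V')$. Consequently the modules
\[
V\Big/\sum_{\hchi}V_{\hchi}\qquad\text{and}\qquad
V_{\hchi}\cap\sum_{\hchi'\neq\hchi}V_{\hchi'}
\]
have empty $\Sp$, and so they are zero.

(iii) The filtration is sufficient by \eqref{Sp}. Conversely, refine the
filtration $\{V_{\leq m}\}$ by composition series of the modules $M$ of
Lemma \ref{filt}(i). If $V$ is finitely generated, then $V=V_{\leq m}$ for
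large $m$.
\end{proof}

\subsection{Vanishing of extension groups}

\begin{lemma}\label{ext}
Let $M$ and $M'$ be $Z$-finite $(\g,\fk)$-modules, placed in degrees $m$
and $m'$.

{\rm(i)} If $V\in\cC$ vanishes in degrees at most $m$, then
$\Ext^\bullet_{\cC}(\Ind(M)_\ka,V)=0$.

{\rm(ii)} If $M$ and $M'$ have no common character, then
\[
\Ext^\bullet_{\cC}(\Ind(M)_\ka,\Coind(M')_\ka)=0.
\]
\end{lemma}

\begin{proof}
Choose a resolution $B_\bullet\to M$ by graded $\g[t]$-modules
$B_q=U(\g[t])\otimes_{U(\fk)}A_q$, where the $A_q$ are locally finite
semisimple $\fk$-modules concentrated in degrees at most $m$. Inducing it
to $\gt$ at level $\ka$ gives a projective resolution of $\Ind(M)_\ka$ in
$\cC$. So $\Ext^\bullet_{\cC}(\Ind(M)_\ka,V)$ is the cohomology of
$\Hom_{\g[t]}(B_\bullet,V)$. In case (i) this complex is zero.

As a $\g[t]$-module, $\Coind(M')_\ka$ is coinduced from $\g$. So in case
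(ii) the complex is $\Hom_\g(B^{m'}_\bullet,M')$. By the PBW theorem,
$B_\bullet^{m'}$ is a projective resolution in $(\g,\fk)$-modules, of $M$ if
$m'=m$ and of $0$ otherwise. It remains to recall Wigner's lemma
\cite[Chapter I, 4.1]{BW}: an element of $Z$ acting by $0$ on $M$ and by $1$
on $M'$ acts on $\Ext^\bullet_{\g,\fk}(M,M')$ both by $0$ and by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}{\rm(ii)}]
We use induction on $q$, for all pairs with disjoint $\Sp$ at once,
starting from the trivial case $q=-1$. By the induction hypothesis and the
long exact sequences, the vanishing of $\Ext^q_{\cC}(V_1,V_2)$ for such a
pair passes to quotients of $V_1$ and to submodules of $V_2$.

First let $V_1=\Ind(M)_\ka$, with $M$ in degree $m$.
Lemma \ref{ext}(i) applies to $(V_2)_{\geq m+1}$. By Lemma \ref{filt}(ii),
$V_2/(V_2)_{\geq m+1}$ has a finite filtration by submodules of coinduced
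modules to which Lemma \ref{ext}(ii) applies. Hence
$\Ext^q_{\cC}(V_1,V_2)=0$.

For general $V_1$, Lemma \ref{filt}(i) and the case just treated give
$\Ext^q_{\cC}((V_1)_{\leq m},V_2)=0$ for all $m$. The same then holds for
$\bigoplus_m(V_1)_{\leq m}$. This module belongs to $\cS_\ka\cap\cC$, has
the same $\Sp$ as $V_1$, and has $V_1$ as a quotient. Therefore
$\Ext^q_{\cC}(V_1,V_2)=0$.
\end{proof}

\end{document}
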